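\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of pointwise rigidity for Mather's $\beta$-function]{A short proof of pointwise rigidity for Mather's $\beta$-function of convex billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Baranzini, Bialy and Sorrentino: among convex billiard tables of given perimeter the disk maximizes Mather's $\beta$-function, and it is the only maximizer at each rotation number in $\left(0,\frac12\right)$ outside an explicit countable set of irrationals. The inequality and its equality case are both read off from $|c|\geq \re c$, where $c$ is a chord seen in a rotating frame. The exceptional rotation numbers are shown to be irrational by taking the norm of one algebraic integer. From Aubry--Mather theory we need only the continuity of $\beta$. The same is true for the companion theorems on symplectic and $4^{\rm th}$ billiards, which we also prove.
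\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex domain whose boundary is a $C^2$ curve with positive curvature. The trajectories of the \textit{Birkhoff billiard} in $\Omega$ are the inscribed broken lines whose two sides at each vertex make equal angles with $\partial\Omega$. Closed trajectories can be found by maximizing the perimeter of inscribed polygons with a given number of vertices and a given winding number. \textit{Mather's $\beta$-function} records these maxima, and one would like to know how much it says about $\Omega$.\\

The main theorem of Baranzini, Bialy and Sorrentino \cite{BBS} shows that, once the perimeter is known, one value of $\beta$ is enough to recognize a disk:\\

\noindent\textit{Among tables of given perimeter, the disk has the largest $\beta$-function. A table that ties with the disk at some rotation number has an invariant curve of constant angle. If that number lies in $\left(0,\frac12\right)$ and avoids a certain countable set of irrationals, the table is a disk.}\\
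The precise formulation is {\bf Theorem \ref{thmBirk}}.\\

We prove this theorem in full by an elementary argument. Consider the chords along whose arcs the tangent turns by a fixed angle $2\pi\rho$. Their mean length is at most $-\beta(\rho)$. Each of them is at least as long as its projection on the direction halfway between the tangents at its ends, and the mean of these projections depends only on $\rho$ and on the perimeter. This gives the inequality. In case of equality each chord is parallel to its projection, so it makes equal angles with the two tangents. The chords then already form the required invariant curve.

\subsection{Comparison with previous literature}
The only earlier proof of the whole theorem that we know of is the one in \cite{BBS} (see \cite{Fierobe} for a later application). It has three substantial inputs, and none of them is needed here.

\begin{itemize}
\item[{\bf (i)}] It uses the non-standard generating function of Bialy and Mironov \cite{BialyMironov} on the space of oriented lines, and the fact that the corresponding action of a periodic orbit is minus its length. We use only the lengths of chords.
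\item[{\bf (ii)}] In the equality case it shows that equispaced configurations are minimizing orbits, and then writes their Euler--Lagrange equation. For irrational rotation numbers this goes through the ergodic theorem and Mather's results on the minimizers of Percival's Lagrangian \cite[Lemma 2.2]{BBS}. We use instead that $|c|=\re c$ only if $c\geq0$, for rational and irrational rotation numbers alike.
\item[{\bf (iii)}] For rigidity at rational rotation numbers it quotes Cyr's theorem \cite{Cyr} on the equation $\tan(n\pi\rho)=n\tan(\pi\rho)$. Cyr's proof constructs special bases of cyclotomic fields, first for prime powers and then in general. We prove his theorem in one paragraph (Lemma \ref{lemR}).
\end{itemize}

Several ingredients are borrowed. Averaging over equispaced configurations and passing to irrational rotation numbers by continuity is the strategy of \cite{BBS}. Comparing an equiangular circumscribed polygon with the polygon of its contact points, which is what our projection amounts to, is a classical device in the approximation of convex curves (see \cite[Chapter 2]{Fejes}). The Fourier analysis of the radius of curvature of a table with a constant-angle invariant curve, and the density of the exceptional angles, are due to Gutkin \cite{Gutkin}; we include the few lines required. The principle that a non-zero algebraic integer has a conjugate of modulus at least $1$ goes back to Kronecker. Arguments of this kind are applied to a different tangent equation in \cite[Appendix J]{MCSH}.

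For $\rho=\frac1q$ the theorem is a statement about convex polygons, due to Schneider \cite{Schneider}, with the equality case completed by Florian and Prachar \cite{FlorianPrachar}. We know these two papers only through the account in \cite{BBS}, and we claim no novelty of method in that special case.

\subsection{Organization of the article}
\begin{itemize}
\item Section \ref{secbeta} fixes the notation and recalls the definition of $\beta$.
\item Section \ref{secBirk} contains the main theorem and its complete proof.
\item Section \ref{secother} is a supplement. It proves the two companion theorems of \cite{BBS}, on symplectic and $4^{\rm th}$ billiards, again without the theory of minimizing orbits.
\end{itemize}

\section{Mather's $\beta$-function of a Birkhoff billiard}\label{secbeta}

We identify $\R^2$ with $\C$. For a continuous $2\pi$-periodic function $f$ we write
$$
\av{f}:=\frac1{2\pi}\int_0^{2\pi}f(\theta)\,d\theta,\qquad \hat f(n):=\av{f(\theta)\,e^{-in\theta}}.
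$$
Since the curvature is positive, $\partial\Omega$ has a counterclockwise $C^1$ parametrization $\gamma$ by the angle of its tangent:
\begin{equation}\label{eqgamma}
\gamma'(\theta)=r(\theta)\,e^{i\theta},\qquad \av r=\frac{|\partial\Omega|}{2\pi}.
\end{equation}
Here $r>0$ is the radius of curvature, a continuous function, and $|\partial\Omega|$ is the perimeter.\\

A \textit{$(p,q)$-configuration} is a non-decreasing sequence $\{\theta_k\}_{k\in\Z}$ such that $\theta_{k+q}=\theta_k+2\pi p$; the differences $\theta_{k+1}-\theta_k$ are its \textit{steps}. \textit{Mather's $\beta$-function} is the continuous function $\beta_\Omega:\left[0,\frac12\right]\to\R$ with $\beta_\Omega(0)=0$ and
\begin{equation}\label{defbeta}
\beta_\Omega\Big(\frac pq\Big)=-\frac1q\,\max\sum_{k=0}^{q-1}|\gamma(\theta_{k+1})-\gamma(\theta_k)|,
\end{equation}
where the maximum is over the $(p,q)$-configurations with steps at most $2\pi$. It is standard that the minimal average action of the billiard map is continuous and has these values at the rationals \cite{MatherForni, Siburg}. We use nothing else about it.

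In the unit disk $\D$ a step $s$ gives a chord of length $2\sin\frac s2$. This is concave on $[0,2\pi]$, so equal steps are optimal and $\beta_\D(\rho)=-2\sin(\pi\rho)$.

\section{Rigidity of Mather's $\beta$-function for Birkhoff billiards}\label{secBirk}

\subsection{Main result}
Let
$$
\mathcal R:=\Big\{\rho\in\Big(0,\frac12\Big):\ \tan(n\pi\rho)\neq n\tan(\pi\rho)\ \text{ for all integers } n\geq2\Big\},
$$
where a pole of $\tan(n\pi\rho)$ does not count as a solution of the equation.

\begin{theorem}[{\bf Birkhoff billiards}, {\cite[Theorem 4.1]{BBS}}]\label{thmBirk}\phantom{}
\begin{itemize}
\item[{\bf (i)}] For every $\rho\in\left[0,\frac12\right]$,
\begin{equation}\label{ineqBirk}
\beta_\Omega(\rho)\leq\frac{|\partial\Omega|}{2\pi}\,\beta_\D(\rho).
\end{equation}
\item[{\bf (ii)}] Equality at $\rho$ implies that the billiard map has an invariant curve on which the angle of reflection is constantly $\pi\rho$. Equality at $\frac12$ implies that $\Omega$ has constant width.
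\item[{\bf (iii)}] Equality at some $\rho\in\mathcal R$ implies that $\Omega$ is a disk. The set $\mathcal R$ contains $\Q\cap\left(0,\frac12\right)$, and its complement in $\left(0,\frac12\right]$ is countable and dense.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thmBirk} (Birkhoff billiards)}

\begin{proof}
At $\rho=0$ both sides of \eqref{ineqBirk} vanish, and the invariant curve is a boundary circle of the phase cylinder. Let $\rho\in\left(0,\frac12\right]$, put $\delta:=\pi\rho$, and define
\begin{equation}\label{defc}
c(\theta):=e^{-i\theta}\big(\gamma(\theta+\delta)-\gamma(\theta-\delta)\big)=\int_{-\delta}^{\delta}r(\theta+t)\,e^{it}\,dt.
\end{equation}

\noindent{\bf (i)} We claim that
\begin{equation}\label{chain}
-\beta_\Omega(\rho)\;\geq\;\av{|c|}\;\geq\;\av{\re c}\;=\;2\av r\sin\delta,
\end{equation}
which by \eqref{eqgamma} gives \eqref{ineqBirk}. The second inequality is clear, and the equality follows by averaging \eqref{defc}. For the first inequality, suppose that $\rho=\frac pq$. Then $\theta_k:=\theta+(2k-1)\delta$ is a $(p,q)$-configuration for every $\theta$, so \eqref{defbeta} yields
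$$
-\beta_\Omega(\rho)\geq\frac1q\sum_{k=0}^{q-1}|c(\theta+2k\delta)|.
$$
Averaging over $\theta$ we get $-\beta_\Omega(\rho)\geq\av{|c|}$. Both sides are continuous in $\rho$, so this holds for irrational $\rho$ too.\\

\noindent{\bf (ii)} If \eqref{ineqBirk} is an equality, so are both inequalities in \eqref{chain}. As $c$ is continuous, $|c|=\re c$ everywhere. The ends of the chord are distinct, hence
\begin{equation}\label{creal}
c(\theta)\ \text{ is real and positive for every }\theta.
\end{equation}
In other words, the chord from $\gamma(\theta-\delta)$ to $\gamma(\theta+\delta)$ has direction $\theta$. The tangents at its ends have directions $\theta-\delta$ and $\theta+\delta$, so it makes the angle $\delta$ with both. After reflection its direction is $\theta+2\delta$, which is that of the next chord of the family. These chords therefore form an invariant curve with constant angle $\pi\rho$.

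If $\rho=\frac12$, the chords are normal to $\partial\Omega$ at both ends, so $c(\theta)$ is the width of $\Omega$ in direction $\theta$. Moreover $c\leq\operatorname{diam}\Omega=-\beta_\Omega\left(\frac12\right)=\av c$, so $c$ is constant.\\

\noindent{\bf (iii)} Assume equality at $\rho\in\mathcal R$. By \eqref{creal}, the function
$\im c(\theta)=\int_{-\delta}^{\delta}r(\theta+t)\sin t\,dt$ vanishes identically. Taking its $n$-th Fourier coefficient, we find
$$
\hat r(n)\int_{-\delta}^{\delta}\sin(nt)\sin t\,dt=0.
$$
For $n=1$ the integral is positive. For $n\geq2$ it equals
$$
\frac{2}{n^2-1}\big(\sin(n\delta)\cos\delta-n\cos(n\delta)\sin\delta\big),
$$
which is non-zero because $\rho\in\mathcal R$. Thus $\hat r(n)=0$ for all $n\geq1$. Since $r$ is real, it is constant, and $\Omega$ is a disk. The assertions about the set $\mathcal R$ are the content of the next lemma.
\end{proof}

\begin{lemma}[Cyr \cite{Cyr}, Gutkin \cite{Gutkin}]\label{lemR}
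The set $\left(0,\frac12\right)\setminus\mathcal R$ is dense in $\left(0,\frac12\right)$, is countable, and contains no rational number.
\end{lemma}

\begin{proof}
Any open subinterval of $\left(0,\frac12\right)$ contains two consecutive poles of $\tan(n\pi\rho)$ when $n$ is large. Between them $\tan(n\pi\rho)-n\tan(\pi\rho)$ runs from $-\infty$ to $+\infty$, and so has a zero. This proves density.

Now let $\tan(n\pi\rho)=n\tan(\pi\rho)$, with $n\geq2$ and $0<\rho<\frac12$, and put $z:=e^{2\pi i\rho}$. Then $z\neq\pm1$, $z^n\neq-1$, and $(z^n-1)(z+1)=n(z-1)(z^n+1)$. Adding $(z-1)(z^n+1)$ to both sides gives
\begin{equation}\label{eqz}
2\,(z^{n+1}-1)=(n+1)\,F(z),\qquad F(X):=(X-1)(X^n+1).
\end{equation}
For each $n$ this is a polynomial equation of degree $n+1$, which proves countability.

Suppose finally that $\rho$ is rational, so that $z$ is a root of unity. Its conjugates $z_1,\dots,z_d$ over $\Q$ have modulus $1$ and also satisfy \eqref{eqz}. Since $F(z)$ is a non-zero algebraic integer, its norm $F(z_1)\cdots F(z_d)$ is a non-zero integer. Hence $|F(z_j)|\geq1$ for some $j$, and
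$$
n+1\leq 2\,|z_j^{n+1}-1|\leq4.
$$
But for $n=2$ and $n=3$ equation \eqref{eqz} reduces to $(z-1)^3=0$ and to $(z-1)^3(z+1)=0$, respectively. Both contradict $z\neq\pm1$.
\end{proof}

This completes the proof of Theorem \ref{thmBirk}.

\section{Symplectic and $4^{\rm th}$ billiards}\label{secother}

For these two models we keep the parametrizations and the final Fourier step of \cite{BBS}; in the symplectic case the parametrization is due to Sas \cite{Sas}. The gain is that one differentiation under the integral sign replaces the theory of minimizing orbits.

\subsection{The models and the results}
The \textit{symplectic billiard} \cite{ATsymp} has generating function $-\frac12\det(\gamma(a),\gamma(b))$. The \textit{$4^{\rm th}$} (or \textit{outer length}) \textit{billiard} \cite{ATDowker} has generating function $\lambda_0+\lambda_1$, where $\lambda_0$ and $\lambda_1$ are the distances from $\gamma(a)$ and $\gamma(b)$ to the intersection of the tangents at these points. In both cases $0<b-a<\pi$.

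The corresponding functions $\beta^{\rm symp}_\Omega$ and $\beta^{4^{\rm th}}_\Omega$ are continuous on $\left[0,\frac12\right]$ and $\left[0,\frac12\right)$, respectively. Their value at $\frac pq\in\left(0,\frac12\right)$ is the infimum of the mean action per step over the $(p,q)$-configurations with steps in $(0,\pi)$. In the symplectic case, allowing steps in $[0,\pi]$ does not change the infimum, by continuity. For the unit disk,
$$
\beta^{\rm symp}_\D(\rho)=-\tfrac12\sin(2\pi\rho),\qquad \beta^{4^{\rm th}}_\D(\rho)=2\tan(\pi\rho).
$$

\begin{theorem}[{\bf Symplectic billiards}, {\cite[Theorem 4.2]{BBS}}]\label{thmsymp}
Let $|\Omega|$ be the area of $\Omega$. Then $\beta^{\rm symp}_\Omega\leq\frac{|\Omega|}{\pi}\beta^{\rm symp}_\D$ on $\left[0,\frac12\right]$. Equality at some $\rho\in\left(0,\frac12\right)$ implies that $\Omega$ is an ellipse.
\end{theorem}

\begin{theorem}[{\bf $4^{\rm th}$ billiards}, {\cite[Theorem 4.3]{BBS}}]\label{thm4th}
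We have $\beta^{4^{\rm th}}_\Omega\leq\frac{|\partial\Omega|}{2\pi}\beta^{4^{\rm th}}_\D$ on $\left[0,\frac12\right)$. Equality at some $\rho\in\left(0,\frac12\right)$ implies that $\Omega$ is a disk.
\end{theorem}

By continuity it suffices to consider $\rho\in\left(0,\frac12\right)$. We put $\alpha:=2\pi\rho$. The first lemma below is the elementary half of the variational principle of Percival and Mather.

\begin{lemma}\label{lemav}
Let $S(a,b)$ be $C^1$ on $\{0<b-a<\pi\}$, with $S(a+2\pi,b+2\pi)=S(a,b)$. Let $\beta$ be continuous on $\left(0,\frac12\right)$, and assume that $q\,\beta\big(\frac pq\big)\leq\sum_{k=0}^{q-1}S(t_k,t_{k+1})$ for all $(p,q)$-configurations with steps in $(0,\pi)$. Then $\beta(\rho)\leq\av{S(t,t+\alpha)}$, and in case of equality
$$
E(t):=\partial_2S(t-\alpha,t)+\partial_1S(t,t+\alpha)=0\qquad\forall\;t\in\R.
$$
\end{lemma}

\begin{proof}
Let $\psi(t):=t+\varepsilon E(t)$ with $|\varepsilon|$ small. For $\frac pq$ close to $\rho$, the assumption applies to $t_k=\psi\big(t+2\pi k\frac pq\big)$. Averaging over $t$ and letting $\frac pq\to\rho$, we get
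$$
\beta(\rho)\leq\av{S(\psi(t),\psi(t+\alpha))}.
$$
The case $\varepsilon=0$ is the claimed inequality. If it is an equality, the $\varepsilon$-derivative of the right-hand side vanishes at $0$. That derivative is $\av{E^2}$.
\end{proof}

\begin{lemma}\label{lemdiff}
If $f$ is $C^1$ and $2\pi$-periodic, and $f(t+\alpha)-f(t-\alpha)=2f'(t)\sin\alpha$ for all $t$, then $f$ is a linear combination of $1$, $\cos t$ and $\sin t$.
\end{lemma}

\begin{proof}
The equation gives $\hat f(n)\,(\sin n\alpha-n\sin\alpha)=0$. For $n\geq2$, the quotient $\sin n\alpha/\sin\alpha=\sum_{j=0}^{n-1}e^{i(n-1-2j)\alpha}$ is a sum of $n$ unit complex numbers that are not all equal, so it differs from $n$. Hence $\hat f(\pm n)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmsymp} (Symplectic billiards)}

\begin{proof}
After a translation and a dilation, $\overline\Omega$ projects onto the interval $[-1,1]$ of the $x$-axis. Parametrize $\partial\Omega$ counterclockwise by $\Gamma(t)=(\cos t,y(t))$. The function $y$ is clearly $C^1$ outside $\pi\Z$. Near $t=0$ the boundary is a graph $x=1-g(y)$, where $g$ is $C^2$ with a non-degenerate zero minimum at $y(0)$. Thus $\sqrt2\sin\frac t2=\operatorname{sgn}(y-y(0))\sqrt{g(y)}$, and the right-hand side is a $C^1$ function of $y$ with positive derivative. So $y(t)$ is $C^1$ near $0$, and likewise near $\pi$.

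We check that $S(a,b):=-\frac12\det(\Gamma(a),\Gamma(b))$ and $\beta^{\rm symp}_\Omega$ satisfy the assumption of Lemma \ref{lemav}. Let $\{t_k\}$ have steps in $(0,\pi)$, and let $\theta_k$ be the corresponding tangent angles. A step $\theta_{k+1}-\theta_k$ may exceed $\pi$, but two consecutive steps cannot both do so, since $\theta_{k+1}<\theta_{k-1}+2\pi$. Whenever $\theta_{k+1}-\theta_k>\pi$, slide $\theta_k$ forward to $\theta_{k+1}-\pi$; its two neighbours stay fixed. Along the way, the derivative of the action with respect to $\theta_k$ is
$$
\frac{r(\theta_k)}2\int_{\theta_{k+1}}^{\theta_{k-1}+2\pi}r(s)\sin(s-\theta_k)\,ds\;\leq\;0,
$$
because $s-\theta_k\in[\pi,2\pi]$. We end with a $(p,q)$-configuration that has steps in $[0,\pi]$ and no larger action, as required.

By Green's formula $\av{y(t)\sin t}=\frac{|\Omega|}{2\pi}$, so Lemma \ref{lemav} gives
$$
\beta^{\rm symp}_\Omega(\rho)\leq-\tfrac12\av{y(t)\big(\cos(t-\alpha)-\cos(t+\alpha)\big)}=-\frac{|\Omega|}{2\pi}\sin\alpha.
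$$
In case of equality,
$$
0=2E(t)=\sin t\,\big(y(t+\alpha)-y(t-\alpha)-2y'(t)\sin\alpha\big).
$$
By continuity the second factor vanishes for all $t$. Lemma \ref{lemdiff} then shows that $\Gamma$ is an affine image of a circle.
\end{proof}

\subsection{Proof of Theorem \ref{thm4th} ($4^{\rm th}$ billiards)}

\begin{proof}
Let $h(\theta):=-\im\big(e^{-i\theta}\gamma(\theta)\big)$ be the support function. By \eqref{eqgamma}, $\gamma=(h'-ih)e^{i\theta}$ and $h+h''=r$. Multiply the identity $\lambda_0e^{ia}+\lambda_1e^{ib}=\gamma(b)-\gamma(a)$ by $e^{-i(a+b)/2}$, take real parts, and divide by $\cos\frac{b-a}2$. The result is
$$
S(a,b):=\lambda_0+\lambda_1=h'(b)-h'(a)+\big(h(a)+h(b)\big)\tan\frac{b-a}2.
$$
Lemma \ref{lemav} gives $\beta^{4^{\rm th}}_\Omega(\rho)\leq2\av h\tan\frac\alpha2$, which is the claimed inequality because $\av h=\av r$. In case of equality,
$$
0=2\cos^2\frac\alpha2\;E(t)=2h'(t)\sin\alpha-h(t+\alpha)+h(t-\alpha).
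$$
By Lemma \ref{lemdiff}, $r=h+h''$ is constant, so $\Omega$ is a disk.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATsymp} P. Albers and S. Tabachnikov, \textit{Introducing symplectic billiards}, Adv. Math. 333 (2018), 822--867.

\bibitem{ATDowker} P. Albers and S. Tabachnikov, \textit{Monotone twist maps and Dowker-type theorems}, Pacific J. Math. 330 (2024), 1--24.

\bibitem{BBS} S. Baranzini, M. Bialy and A. Sorrentino, \textit{Isoperimetric-type inequalities for Mather's $\beta$-function of convex billiards}, arXiv:2509.06915 (2025).

\bibitem{BialyMironov} M. Bialy and A. E. Mironov, \textit{Angular billiard and algebraic Birkhoff conjecture}, Adv. Math. 313 (2017), 102--126.

\bibitem{Cyr} V. Cyr, \textit{A number theoretic question arising in the geometry of plane curves and in billiard dynamics}, Proc. Amer. Math. Soc. 140 (2012), 3035--3040; arXiv:1103.5072.

\bibitem{Fejes} L. Fejes T\'oth, G. Fejes T\'oth and W. Kuperberg, \textit{Lagerungen: arrangements in the plane, on the sphere, and in space}, Grundlehren Math. Wiss. 360, Springer, 2023.

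\bibitem{Fierobe} C. Fierobe, \textit{Spectral rigidity among ellipses, Bialy's conjecture and local extrema of Mather's beta function}, arXiv:2603.09439 (2026).

\bibitem{FlorianPrachar} A. Florian and K. Prachar, \textit{On the Diophantine equation $\tan(k\pi/m)=k\tan(\pi/m)$}, Monatsh. Math. 102 (1986), 263--266.

\bibitem{Gutkin} E. Gutkin, \textit{Capillary floating and the billiard ball problem}, J. Math. Fluid Mech. 14 (2012), 363--382; arXiv:1012.2448.

\bibitem{MCSH} L. Mao, L. Cui, T. Schuster and H.-Y. Huang, \textit{Random unitaries that conserve energy}, arXiv:2510.08448 (2025).

\bibitem{MatherForni} J. N. Mather and G. Forni, \textit{Action minimizing orbits in Hamiltonian systems}, in Lecture Notes in Math. 1589, Springer, 1994, 92--186.

\bibitem{Sas} E. Sas, \textit{\"Uber eine Extremumeigenschaft der Ellipsen}, Compositio Math. 6 (1939), 468--470.

\bibitem{Schneider} R. Schneider, \textit{Zwei Extremalaufgaben f\"ur konvexe Bereiche}, Acta Math. Acad. Sci. Hungar. 22 (1971), 379--383.

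\bibitem{Siburg} K. F. Siburg, \textit{The principle of least action in geometry and dynamics}, Lecture Notes in Math. 1844, Springer, 2004.

\end{thebibliography}

\end{document}
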